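# Optimal permutation anticodes in the infinity norm: a proof by pairing columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz and Tamo determined the largest sets of permutations of $[n]$ with $\ell_\infty$-diameter less than $d$, for $d\ge n/2$. We prove their theorem, including all equality cases, by one direct count. The proof uses only that an interval of length $d$ contains exactly one of the points $j$ and $j+d$, and that $a(m-a)\le\lfloor m/2\rfloor\lceil m/2\rceil$. As supplements, the same count reproves their structure theorems for $d<n/2$ and disproves their conjecture for that range.

## 1. Background and results

Let $1\le d\le n$. Let $\Gamma_n^d$ be the set of $n\times n$ $(0,1)$-matrices in which each row has exactly $d$ ones, in consecutive positions. We identify the rows with intervals $I_1,\dots,I_n\subseteq[n]$ of length $d$, repetitions allowed. Then $\operatorname{per}A$ is the size of
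$$S(A)=\{f\in S_n: f(i)\in I_i\text{ for all }i\}.$$
Let $p(n,d)$ be the largest permanent in $\Gamma_n^d$, and call the matrices that attain it *optimal*.

An *anticode* of diameter less than $d$ is a set $F\subseteq S_n$ with $|f(i)-g(i)|<d$ for all $f,g\in F$ and all $i$. Each $S(A)$ is such an anticode. Conversely, each such $F$ lies in some $S(A)$, because its values at each position fit in an interval of length $d$. So the largest anticodes are exactly the sets $S(A)$ with $A$ optimal.

The main theorem of Schwartz and Tamo [6, Theorems 7 and 8] is the following. (The omitted case $n=d$ is trivial.)

**Theorem 1.** *Let $n=d+r$ with $1\le r\le d$. Every $A\in\Gamma_n^d$ satisfies*
$$\operatorname{per}A\le\binom{d-r}{\lfloor (d-r)/2\rfloor}\,\lfloor n/2\rfloor!\,\lceil n/2\rceil!.$$
*Equality holds if and only if at least $\lfloor n/2\rfloor$ rows equal $[1,d]$ and at least $\lfloor n/2\rfloor$ rows equal $[r+1,n]$. In particular, for odd $n$ the one remaining row is arbitrary.*

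### Previous work

Brégman's theorem [1] gives $p(n,d)\le(d!)^{n/d}$, which is sharp when $d\mid n$. Tamo and Schwartz [5] observed this. They also computed the permanent of the matrix whose rows are divided as evenly as possible between $[1,d]$ and $[r+1,n]$.

The only earlier proof of Theorem 1 that I know is the one in [6]. It has three stages.

1. Five preliminary results on permanental minors and shift operators show that the rows of an optimal matrix can be pushed to the two ends without changing its permanent.
2. The number of rows at each end is optimized.
3. The last push is analysed by computing minors, which gives the equality cases. Odd $n$ needs a separate case analysis in an appendix.

For $d<n/2$, the same paper proves structure and periodicity theorems by adapting estimates of Wanless [7]. It also conjectures the exact answer.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It never modifies the matrix, computes no minors, treats both parities together, and uses no cited result. The bound and the equality cases come from the same count.

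Sections 3 and 4 are supplements, and Theorem 1 does not depend on them. Section 3 reproves the structure theorems of [6] without Brégman's theorem or Wanless's estimates. Section 4 determines $p(n,d)$ up to a polynomial factor when $n/d$ is bounded, and disproves the conjecture of [6].

Residue classes modulo $d$ were used to construct codes in [2, 5]. Here they are used to bound anticodes.

## 2. Proof of Theorem 1

The permanent counts the ways in which every column can choose a row containing it, with no row chosen twice. Call a row *free* if it has not yet been chosen.

A row is an interval $[x,x+d-1]$ with $1\le x\le r+1$. It contains all the $s=d-r$ middle columns $r+1,\dots,d$. The other columns form the $r$ pairs $\{j,j+d\}$, $1\le j\le r$. **Each row contains exactly one column of each pair:** it contains $j$ if $x\le j$, and $j+d$ if $x>j$.

**The bound.** Let the pairs choose one after another, in any fixed order, and let the middle columns choose last. Suppose that $m$ rows are free at the turn of the pair $\{j,j+d\}$, and that $a$ of them contain $j$. The other $m-a$ contain $j+d$, so the number of choices for this pair is
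$$a(m-a)\le\lfloor m/2\rfloor\lceil m/2\rceil. \tag{1}$$
Equality holds exactly when both $a$ and $m-a$ are at least $\lfloor m/2\rfloor$.

The successive values of $m$ are $n,n-2,\dots,s+2$. The middle columns then take the last $s$ rows in $s!$ ways. Hence
$$\operatorname{per}A\le s!\prod_{m=n,\,n-2,\,\dots,\,s+2}\lfloor m/2\rfloor\lceil m/2\rceil
=s!\,\frac{\lfloor n/2\rfloor!\,\lceil n/2\rceil!}{\lfloor s/2\rfloor!\,\lceil s/2\rceil!},$$
which is the stated bound.

**The condition is necessary.** If the bound is attained, then (1) is tight for the first pair, where $m=n$. Any pair can go first, so column $1$ and column $n$ each lie in at least $\lfloor n/2\rfloor$ rows. A row containing $1$ equals $[1,d]$, and a row containing $n$ equals $[r+1,n]$.

**The condition is sufficient.** Call the rows equal to $[1,d]$ *left* and the rows equal to $[r+1,n]$ *right*. Suppose that, of the $m$ free rows, at least $\lfloor m/2\rfloor$ are left and at least $\lfloor m/2\rfloor$ are right. This holds at the start, by hypothesis.

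For any pair $\{j,j+d\}$, the left rows contain $j$ and the right rows contain $j+d$, so (1) is tight. The pair takes at most one left row and at most one right row, so the supposition holds again with $m-2$ in place of $m$. Thus (1) is tight at every step, whatever choices are made, and the bound is attained. ∎

## 3. Supplement: the structure theorems for $d<n/2$

From now on write $n=qd+r$ with $q\ge1$ and $0\le r<d$. The columns fall into $d$ residue classes modulo $d$. Of these, $r$ have $q+1$ columns and the others have $q$. Each row contains exactly one column of each class.

Let the classes choose rows one after another. At the turn of a class $C$, suppose that $m$ rows are free and that $a_j$ of them contain the column $j\in C$. As in Section 2,
$$\sum_{j\in C}a_j=m,\qquad\text{and $C$ has exactly }\prod_{j\in C}a_j\text{ choices.}\tag{2}$$

A *component* of $A$ is a connected component of its row–column incidence graph. If $\operatorname{per}A>0$, each component is square and occupies an interval of columns, so it belongs to some $\Gamma_{n'}^d$. Up to the order of the rows, $A$ is the direct sum of its components, and its permanent is the product of theirs.

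Let $J_d$ be the $d\times d$ all-ones matrix. Let $u(A)$ be the total order of the components other than $J_d$. The next theorem contains [6, Theorems 14–16].

**Theorem 2.** *For each $d$ there is a constant $b$ with the following properties.*

1. *Every optimal $A\in\Gamma_n^d$ has $u(A)\le b$.*
2. *All components of an optimal matrix are optimal, and at most $d-1$ of them differ from $J_d$.*
3. *For $n\ge b$, a matrix $A\in\Gamma_n^d$ is optimal if and only if $A\oplus J_d$ is optimal.*

For $d=1$ the optimal matrices are the permutation matrices, and the theorem is clear. For $d\ge2$ we use the following quantitative form of [6, Theorem 13].

**Lemma 3.** *For each $d\ge2$ there are constants $K$ and $\theta\in(0,1)$ such that every $A\in\Gamma_n^d$ with positive permanent satisfies*
$$\operatorname{per}A\le K\,(d!)^q\,\theta^{u(A)}.$$

*Proof.* Let $N_j$ be the set of rows containing column $j$, and put $N_{n+1}=\emptyset$. A perfect matching sends $N_j$ into $[j-d+1,j+d-1]$, so $|N_j|<2d$.

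Call $j$ *bad* if $|N_j|\ne d$, or if $N_{j+1}$ contains some but not all members of $N_j$. If a row $I$ contains no bad column, then the sets $N_j$ with $j\in I$ all coincide and have size $d$. In that case $I$ lies in a component $J_d$. Hence there are at least $u(A)/(2d)$ bad columns, and some class $R$ contains at least $u(A)/(2d^2)$ of them.

Let $R$ choose first, and let the next residue class modulo $d$ choose second. Let each column $j$ choose uniformly at random among its $a_j$ free rows, choosing nothing if $a_j=0$. A given perfect matching arises with probability $1/\prod_j a_j$, and a failed run has $\prod_j a_j=0$. Therefore
$$\operatorname{per}A=\mathbb E\prod_{j=1}^n a_j.$$
This is the estimator of Knuth [3] and Rasmussen [4].

Put $\varphi(x)=xe^{1-x}$. This function increases on $[0,1]$ to $\varphi(1)=1$ and then decreases. So there is $\gamma=\gamma(d)\in(0,1)$ such that $\varphi(a/k)\le\gamma$ for all integers $a\ge0$ and $k\in[d]$ with $a\ne k$.

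In a successful run, consider the turn of a class $C$ when $k$ classes remain, including $C$. Then $m\le k(q+1)$ and $q\le|C|\le q+1$. By (2),
$$\prod_{j\in C}a_j=k^{|C|}\,e^{m/k-|C|}\prod_{j\in C}\varphi(a_j/k)\le e\,k^{q+1}\prod_{j\in C}\varphi(a_j/k).$$
Multiply over all classes. Since $\varphi\le1$, we may keep just one $\varphi$-factor for each bad $j\in R$. This gives
$$\operatorname{per}A\le e^d(d!)^{q+1}\;\mathbb E\prod_{\text{bad }j\in R}Z_j,\qquad
Z_j=\begin{cases}\varphi(|N_j|/d)&\text{if }|N_j|\ne d,\\ \varphi(a_{j+1}/(d-1))&\text{if }|N_j|=d.\end{cases}$$

The choices of the columns in $R$ are independent, and $Z_j$ depends only on the choices of $j$ and of $j+d$ (if that column exists). Reveal these choices from right to left, and consider a bad $j\in R$.

- If $|N_j|\ne d$, then $Z_j\le\gamma$.
- If $|N_j|=d$, condition on the choices to the right of $j$. Then $a_{j+1}$ takes two different values, according to whether $j$ chooses a row of $N_{j+1}$. Each value has probability at least $1/d$, and at least one of them differs from $d-1$.

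In both cases the conditional expectation of $Z_j$ is at most $\eta=1-(1-\gamma)/d<1$. The lemma follows with $K=e^d\,d!$ and $\theta=\eta^{1/(2d^2)}$. ∎

*Proof of Theorem 2.* The replacement and pigeonhole steps below follow [6, 7]. First note that $p(n,d)\ge(d!)^q$. To see this, take $d$ copies of each of the intervals $[1,d],\dots,[(q-1)d+1,qd]$, and $r$ copies of $[n-d+1,n]$.

(1) For optimal $A$, Lemma 3 now gives $K\theta^{u(A)}\ge1$. This bounds $u(A)$ in terms of $d$.

(2) Any direct sum of components of an optimal matrix is optimal, since otherwise we could replace it by a better matrix. Suppose that $d$ components differ from $J_d$. By pigeonhole on partial sums, some nonempty subfamily of them has total order $hd$ for an integer $h\ge1$. Its direct sum $B$ is optimal, so $\operatorname{per}B\ge(d!)^h$. Apply Lemma 3 to the direct sum of $t$ copies of $B$. This gives $K\theta^{thd}\ge1$ for all $t$, which is impossible.

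(3) If $n\ge b$, an optimal matrix of order $n+d$ has a component $J_d$, by (1). Removing it shows that $p(n+d,d)\le d!\,p(n,d)$. Since $\operatorname{per}(A\oplus J_d)=d!\operatorname{per}A$ for every $A\in\Gamma_n^d$, equality holds and the claim follows. ∎

## 4. Supplement: general bounds and a counterexample

Schwartz and Tamo [6, Conjecture 1] conjectured that the direct sum of $q-1$ copies of $J_d$ and one optimal matrix of order $d+r$ is always optimal. This would give
$$p(n,d)=(d!)^{q-1}\,p(d+r,d).\tag{3}$$

**Theorem 4.** *Let $n=qd+r$ with $q\ge1$ and $0\le r<d$, and put $W=(q+1)^{(q+1)r}\,q^{q(d-r)}$. Then*
$$\frac{n!}{W}\le p(n,d)\le\binom{n+q}{q}\frac{n!}{W}.$$

*Proof.* For $t\in[d]$, let $\ell_t$ be the size of the class of $t$. Thus $\ell_t=q+1$ for $t\le r$, $\ell_t=q$ for $t>r$, and $W=\prod_t\ell_t^{\ell_t}$.

*Upper bound.* By (2) and the AM–GM inequality, a class of size $\ell$ facing $m$ free rows has at most $m^\ell/\ell^\ell$ choices. Since $\ell\le q+1$,
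$$m^\ell\le\frac{(m+q)!}{(m-\ell+q)!}.$$
The next class faces $m-\ell$ free rows, so the product of these ratios telescopes to $(n+q)!/q!$. Dividing by $W$ gives the bound.

*Lower bound.* For $x\in[0,1)$ put
$$I(x)=\{t+d\lfloor\ell_t x\rfloor:t\in[d]\}.$$
Let $h=\lfloor qx\rfloor$. Then $\lfloor(q+1)x\rfloor$ is $h$ or $h+1$. Accordingly, $I(x)$ is $[hd+1,hd+d]$ or $[hd+r+1,hd+r+d]$. In both cases it is an interval of length $d$ in $[n]$.

For uniformly random $x$, each column in the class of $t$ lies in $I(x)$ with probability $1/\ell_t$. Choose $n$ rows independently in this way. Each permutation then belongs to $S(A)$ with probability $1/W$, so $\mathbb E\operatorname{per}A=n!/W$. ∎

**Corollary 5.** *Formula (3) is false for $(n,d)=(5k,2k)$ whenever $k\ge200$. The ratio of its two sides grows exponentially in $k$.*

*Proof.* Theorem 4 gives
$$p(5k,2k)\ge\frac{(5k)!}{108^k},\qquad p(3k,2k)\le\frac{(3k+1)\,(3k)!}{4^k}.$$
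The largest of the $5k+1$ terms in the expansion of $(\frac25+\frac35)^{5k}$ is $\binom{5k}{2k}(108/3125)^k$. This term is therefore at least $1/(5k+1)$. Hence
$$\frac{p(5k,2k)}{(2k)!\,p(3k,2k)}\ge\frac{\binom{5k}{2k}}{(3k+1)\,27^k}\ge\frac{(3125/2916)^k}{(3k+1)(5k+1)}>\frac{1.07^k}{(3k+1)(5k+1)}.$$
The last expression increases for $k\ge200$. It exceeds $1$ at $k=200$, because $1.07^{200}>7\cdot10^5>601\cdot1001$. ∎

We do not determine the exact value of $p(n,d)$ for general $n>2d$.
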